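\documentclass[12pt,oneside]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{fact}[thm]{Fact}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{question}{Question}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\kk}{\mathbf k}
\newcommand{\hZ}{\widehat{\mathbb Z}}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}

\begin{document}
\title{On dp-finite expansions of the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cZ$ be an expansion of $(\Z,+,0,1)$ of finite dp-rank $d$, other than Presburger arithmetic. We show that there is a real number field $\kk$ of degree at most $d+1$ such that every nonempty definable subset of $\Z^n$ is at finite Hausdorff distance from a finite union of linear subspaces of $\R^n$ defined over $\kk$. Every real number field occurs, and the bound is sharp. As a consequence, no dp-finite expansion of $(\Z,+,0,1)$ interprets an infinite field.
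\end{abstract}
\maketitle

\section{Introduction}

Throughout, \emph{definable} means definable with parameters. A structure is an \emph{expansion} of another on the same universe if it defines every set that the other defines. Two structures are \emph{interdefinable} if each is an expansion of the other. A structure is \emph{dp-finite} if its dp-rank is a natural number, and \emph{dp-minimal} if that number is $1$. A subset of $\Z^n$ is \emph{syndetic} if finitely many of its translates cover $\Z^n$.

The sets definable in $(\Z,+,0,1)$ are the Boolean combinations of cosets of subgroups. We ask how much of this description survives in finite dp-rank.

\begin{question}
Which subsets of $\Z^n$ can be defined in a dp-finite expansion of $(\Z,+,0,1)$?
\end{question}

Stable dp-finite expansions define nothing new, by work of Palac\'in and Sklinos \cite{PS} and of Conant and Pillay \cite{CP}. The structures comparable with Presburger arithmetic are also understood.

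\begin{fact}[{\cite[Corollary 2.20]{DG}, \cite{Con}}]\label{pres}
Every dp-finite expansion of $(\Z,+,0,1,<)$ is interdefinable with it, and no structure lies strictly between $(\Z,+,0,1)$ and $(\Z,+,0,1,<)$.
\end{fact}

There are many other dp-finite expansions. They come from $p$-adic valuations \cite{AD}, from chains of subgroups \cite{Cla}, and from cyclic orders \cite{TW}. Walsberg \cite{Wal20} obtained richer ones from the Mordell--Lang theorem, by inducing real or $p$-adic structure on an infinite cyclic group.

The closest general results are due to Alouf. He proved that a dp-minimal expansion other than Presburger arithmetic eliminates $\exists^\infty$ and defines no infinite subset of $\N$ \cite{Alo20}, and later that its infinite definable subsets of $\Z$ are syndetic \cite{Alo24}. In \cite[Section 4.4]{Alo20} he conjectured that the first two statements hold in every finite dp-rank. These results concern subsets of $\Z$. We determine the definable subsets of every $\Z^n$ up to bounded distance, in every finite dp-rank.

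\begin{thm}\label{main}
Let $\cZ$ be an expansion of $(\Z,+,0,1)$ of finite dp-rank $d$ which is not interdefinable with $(\Z,+,0,1,<)$. Then there is a field $\kk\subseteq\R$ with $[\kk:\Q]\le d+1$ such that every nonempty definable subset of $\Z^n$ is at finite Hausdorff distance from a finite union of linear subspaces of $\R^n$ defined over $\kk$.
\end{thm}

One might expect rational subspaces to suffice. They do not, even in the dp-minimal case.

\begin{thm}\label{examples}
Let $\kk\subseteq\R$ be a number field of degree $d+1\ge2$. Then the structure $\cZ_\kk:=(\Z,+,0,1,(x\mapsto\lfloor\alpha x\rfloor)_{\alpha\in\kk})$ has dp-rank exactly $d$.
\end{thm}

Expansions by a single function $\lfloor\alpha x\rfloor$ were studied in \cite{KZ,KVZ}, with a view to quantifier elimination, model completeness and decidability. By Theorem \ref{main}, such functions account for all definable functions up to bounded error.

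\begin{cor}\label{cor}
Let $\cZ$ and $\kk$ be as in Theorem \ref{main}.
\begin{enumerate}
\item Every infinite definable subset of $\Z$ is syndetic.
\item For every definable $f:\Z^n\to\Z$ there is a finite $\Lambda\subseteq\kk^n$ such that $\min_{\lambda\in\Lambda}|f(x)-\lambda\cdot x|$ is bounded.
\item If $\kk=\Q$, then every definable set is a finite union of sets, each syndetic in a coset of a subgroup of $\Z^n$.
\end{enumerate}
\end{cor}

\begin{proof}
Part (1) is the case $n=1$. For (2), none of the subspaces approximating the graph of $f$ contains the last coordinate axis, so each lies in the graph of a linear form over $\kk$. For (3), a non-syndetic definable set lies in finitely many cosets of subgroups of smaller rank, and we use induction on $n$.
\end{proof}

Part (1) and Proposition \ref{finiteness} below prove the two conjectures of Alouf mentioned above. Part (3) is a statement of Mordell--Lang type. We also obtain the following.

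\begin{thm}\label{fields}
No dp-finite expansion of $(\Z,+,0,1)$ interprets an infinite field.
\end{thm}

Theorem \ref{main} does not say which syndetic sets are definable, so it does not classify the expansions up to interdefinability.

The main step of the proof is to show that definable functions are locally linear. For stable expansions, the corresponding step in \cite{PS} rests on Buechler's dichotomy \cite{Bue}. In the spirit of Buechler's argument, we show that a nonlinear function makes a basis for the logic topology on $\Z$ uniformly definable. This is not yet a contradiction, because of the examples in \cite{Cla}. We then show that the function behaves like a quadratic polynomial modulo high powers of $d+1$ primes at once, and each prime contributes one row to an inp-pattern. The preparatory Section \ref{s:heavy} adapts Johnson's heavy sets and infinitesimals \cite{Joh15,Joh19} from fields to the integers.

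\section{Dp-rank and generic sets}\label{s:prelim}

An \emph{inp-pattern of depth $k$} consists of $k$ infinite rows of unary definable sets. Each row is uniformly definable and $\ell$-inconsistent for some $\ell$, and every \emph{path} (the intersection of one set from each row) is nonempty. By compactness, it is enough to find rows of every finite length, with the formulas and $\ell$ fixed.

\begin{fact}[{\cite[Chapters 3 and 4]{Sim}, \cite[Section 2]{Alo20}}]\label{dp}
Let a structure have dp-rank $d<\omega$.
\begin{enumerate}
\item It has no inp-pattern of depth $d+1$.
\item Given sequences mutually indiscernible over $A$ and an element $t$, one can remove at most $d$ of them so that the rest are mutually indiscernible over $At$.
\item Its Shelah expansion has dp-rank $d$, and every externally definable set of the Shelah expansion is definable in it.
\end{enumerate}
\end{fact}

Let $\cZ$ be as in Theorem \ref{main}. Its Shelah expansion does not define $\N$. Otherwise Fact \ref{pres} would force $\cZ$ to be $(\Z,+,0,1)$, which is stable and is its own Shelah expansion. \emph{From now on we replace $\cZ$ by its Shelah expansion.}

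Let $G$ be a monster model. Elements of $\Z$, and sets, functions and families definable over $\Z$, are called \emph{standard}. For definable $X\subseteq G^n$ we write $X(\Z)=X\cap\Z^n$. This is always the set of integer points of a standard set. We write $k\cdot X$ for the $k$-fold sumset, $mX$ for $\{mx:x\in X\}$, and $\Delta_hf(x)$ for $f(x+h)-f(x)$.

A definable subset of $G^n$ is \emph{generic} if finitely many translates of it cover $G^n$. For standard sets this means syndetic. A type is generic if all its sets are, and $x$ is \emph{generic over $A$} if its type over $A$ is.

Let $K=G/G^{00}$, a compact group, and let $\pi:G^n\to K^n$ be the quotient map. Then $\pi(\Z)$ is dense, and $\pi(x)$ depends only on the type of $x$ over $\Z$. The group $G^{00}$ is divisible, since $mG^{00}$ is type-definable of bounded index. In particular $G^{00}\cap\Z=\{0\}$. A \emph{neighborhood} in $G^n$ means a standard set containing $(G^{00})^n$. Neighborhoods are generic, and they generate the same filter as the preimages of the open sets around $0\in K^n$.

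\begin{fact}[{\cite[Theorems 1.2, 1.4 and 5.3]{CS}}]\label{generic}
Every generic subset of $G^n$ belongs to a global type invariant under translation by $(G^{00})^n$. If $G^n$ has a global generic type, then:
\begin{enumerate}
\item The non-generic sets form an ideal, and each of them has an infinite sequence of translates which is $\ell$-inconsistent for some $\ell$.
\item Global generic types are invariant under translation by $(G^{00})^n$.
\item For definable $X$, the set of $\xi\in K^n$ above which lie both a generic type containing $X$ and a generic type omitting $X$ is closed and nowhere dense.
\end{enumerate}
\end{fact}

Say that $X$ \emph{fills} an open set $\Omega\subseteq K^n$ if every generic type above $\Omega$ contains $X$. In the situation of (3), every generic $X$ fills a nonempty open set. Indeed, the generic types containing $X$ have closed image in $K^n$, and finitely many translates of this image cover $K^n$.

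\begin{fact}[{\cite{HPP,HP}, \cite[Chapter 8]{Sim}}]\label{fsg}
Suppose that $G$ has a global generic type and every generic subset of $G$ has an integer point, so that $G$ has finitely satisfiable generics. Then the same holds for $G^n$. Moreover, $G^n$ has a unique invariant Keisler measure $\mu$, which is the product of the measures on the factors. We have $\mu(X)>0$ if and only if $X$ is generic. For a standard family $(X_b)$, the value $\mu(X_b)$ is a continuous function of the type of $b$ over $\Z$.
\end{fact}

A definable $P\subseteq G^k$ is \emph{broad} if it contains a product of $k$ infinite sets, or equivalently, of $k$ arbitrarily large finite sets. By Ramsey's theorem, the non-broad sets form an ideal.

\begin{fact}[{\cite[Theorem 3.11]{Joh19}}]\label{broad}
In an NIP theory eliminating $\exists^\infty$, broadness is definable in families.
\end{fact}

\begin{fact}[\cite{CCT}]\label{teach}
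For every $v$ there is $c$ such that every nonempty finite set system of VC-dimension at most $v$ has a member which is distinguished from all other members by its trace on some set of at most $c$ points.
\end{fact}

\section{Sumsets and elimination of $\exists^\infty$}

We first show that a fixed sumset of any definable set is an approximate subgroup.

\begin{lem}\label{approx}
Let $X\subseteq G$ be definable, and let $V=d\cdot X-d\cdot X$. Then finitely many translates of $V$ cover $V+V$.
\end{lem}

\begin{proof}
Work over the parameters of $X$. If the lemma fails, there is an indiscernible sequence $(a^j)_{j\in\Q}$ in $X^{4d}$ and an integer linear form $s$ with $s(a^j)-s(a^{j'})\notin V$ for $j\ne j'$.

Choose disjoint open intervals $J_0,\dots,J_d$. Inside each $J_l$, away from its endpoints, choose disjoint open intervals $J_{l,i}$ and points $k_{l,i}\in J_{l,i}$ for $1\le i\le4d$. Put $t=\sum_{l,i}a_i^{k_{l,i}}$. The subsequences indexed by the $J_{l,i}$ are mutually indiscernible over the set $E$ of all remaining terms. Remove exactly $d$ of them so that the rest are mutually indiscernible over $Et$. Let $c\in d\cdot X$ be the sum of the corresponding $d$ summands of $t$, and let $J=J_l$ be an interval from which nothing was removed. Then $(a^j)_{j\in J}$ is indiscernible over $c$.

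Call an integer linear form $u$ \emph{absorbed} if
\[
c+u(a^j)-u(a^{j'})\equiv_e c
\]
for all $j\ne j'$ in $J$ and every tuple $e$ of terms indexed in $J$ outside the closed interval between $j$ and $j'$.

Each coordinate form is absorbed. To see this, write $c$ as $t$ minus the summands that were kept, and replace $a_i^{k_{l,i}}$ by $a_i^{j'}$, where $j'\in J_{l,i}$. This gives $c+a_i^{k_{l,i}}-a_i^{j'}\equiv_Ec$. The general case follows from indiscernibility over $c$.

The negative of an absorbed form is absorbed. Suppose that $u$ and $w$ are absorbed but $u+w$ is not, as witnessed by $j,j',e$ and a formula $\phi(x,e)$ true of $c$. Choose pairs $(j_m,j'_m)$, ordered like $(j,j')$, which span disjoint intervals between $j$ and $j'$. Put $u_m=u(a^{j_m})-u(a^{j'_m})$, and define $w_m$ similarly. For finite $S$, let $x_S=c-\sum_{m\in S}w_m$. Absorbing the terms $-w_{m'}$ with $m'\ne m$ one at a time, we find
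\[
x_S+u_m+w_m\equiv_e
\begin{cases}c+u_m\equiv_ec&\text{if }m\in S,\\ c+u_m+w_m&\text{if }m\notin S.\end{cases}
\]
So $\phi(x_S+u_m+w_m,e)$ holds exactly when $m\in S$, contradicting NIP.

Hence $s$ is absorbed. Then $s(a^j)-s(a^{j'})\in d\cdot X-c\subseteq V$, a contradiction.
\end{proof}

\begin{cor}\label{generate}
If $X\subseteq G$ is infinite and standard, then $d\cdot X-d\cdot X$ is generic and $2d\cdot X-2d\cdot X$ is a neighborhood. If $r$ is the set of realizations of a non-algebraic $1$-type over $\Z$, then $G^{00}=2d\cdot(r-r)$.
\end{cor}

\begin{proof}
The set $V=d\cdot X-d\cdot X$ is symmetric, and $V(\Z)+V(\Z)\subseteq V(\Z)+[-C,C]$ for some $C$. Choose $v\in V(\Z)$ with $v>C$. For each $u\in V(\Z)$, the interval $(u,u+v+C]$ meets $V$. So $V$ is generic. By Fact \ref{generic}, $G^{00}\subseteq V-V$. The last assertion follows by compactness.
\end{proof}

\begin{prop}\label{finiteness}
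$\cZ$ eliminates $\exists^\infty$.
\end{prop}

\begin{proof}
Suppose not. Regard $G$ as a reduct of a monster model of $(\cZ,<)$, with ``definable'' still referring to the language of $\cZ$. Some infinite definable subset of $G$ is bounded.

\emph{Step 1. If $W$ is infinite, bounded and definable, then $(W-W)\cap\Z$ is infinite.}
Suppose that it lies in $[-C,C]$, and fix $N$. By elementarity we can successively choose finite standard instances $W_0,\dots,W_d$ of the formula defining $W$ as follows. With $R_i=dC+\sum_{j<i}\operatorname{diam}W_j$, we have $(W_i-W_i)\cap[-R_i,R_i]\subseteq[-C,C]$, and $W_i$ contains points $w_{i,1},\dots,w_{i,N}$ at mutual distances greater than $R_i$.

If $\sum_ju_j=0$ with $u_j\in W_j-W_j$, downward induction gives $|u_j|\le R_j$ and hence $|u_j|\le C$. So for each $i$, the $N$ sets $w_{i,l}+\sum_{j\ne i}W_j$ are disjoint. These rows give an inp-pattern of depth $d+1$.

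\emph{Step 2.} Apply Corollary \ref{generate} to the set $(W-W)\cap\Z$. We obtain a bounded definable set $V\supseteq\Z$. Place $V$ in a standard family $(V_t)$. By elementarity, every finite set of integers lies in a finite standard $V_t$, and every bounded subset of $G$ lies in a bounded $V_t$.

\emph{Step 3. A definable set $W$ has only finitely many isolated points}, that is, points $a$ with $W\cap(a+\Z)=\{a\}$. Suppose that it has infinitely many. By Step 2 we may assume that $W$ is bounded. The set $W^t=\{a:W\cap(a+V_t)=\{a\}\}$ is infinite whenever $V_t$ is finite, standard and contains $0$. By compactness it is infinite for some $t$ with $V_t\supseteq\Z$. Then $(W^t-W^t)\cap\Z=\{0\}$, contradicting Step 1.

\emph{Step 4. Some infinite $A\subseteq\N$ is definable in $\cZ$.} Put $A_a=(V-a)\cap\Z$, and let $E=\{a\in V:A_a\subseteq\N\}$, a type-definable set. Suppose that $A_a$ is finite for all $a\in E$.

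If $E$ is infinite, then it is uncountable, so there is $L\ge1$ such that $A_a\subseteq[0,L]$ for infinitely many $a\in E$. These are isolated points of $\{a\in V:a-1,\dots,a-L\notin V\}$, contradicting Step 3. If $E$ is finite, then $V\setminus(E+\Z)$ is definable, bounded and nonempty. Its minimum belongs to $E$, which is absurd.

Finally, by Step 3 and compactness, every infinite definable $A'\subseteq A$ has \emph{bounded two-sided gaps}: there is $N$ such that each point of $A'$ is within $N$ of another. Under NIP, this property of $A$ implies that $\N$ is definable \cite[Propositions 4.2 and 4.7]{Alo20}. This is a contradiction.
\end{proof}

\section{Heavy sets}\label{s:heavy}

In this section we show that genericity of standard sets is a definable condition. The definition of heavy sets below, and the group $I$, follow Johnson \cite{Joh19}.

\begin{lem}\label{split}
Suppose that the definable subsets of $G^n$ are divided into heavy and light sets, that $\emptyset$ is light, and that heaviness is definable in families over $\Z$. For every definable $Y$ and standard heavy $B$, there is a standard heavy $B'\subseteq B$ such that $B'\cap Y$ or $B'\setminus Y$ is light.
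\end{lem}

\begin{proof}
Otherwise, any finitely many standard heavy subsets of $B$ are all split into two heavy parts by a single standard instance of the formula defining $Y$. Repeating this $m$ times gives $m$ instances with $2^m$ nonempty atoms, contradicting NIP.
\end{proof}

Fix an infinite standard $X\subseteq G$, and write $\sigma(a)$ for the sum of the coordinates of a tuple $a$. Let $k\ge1$ be maximal such that $\sigma$ is finite-to-one on some broad definable $P\subseteq X^k$. Such a $P$ yields an inp-pattern of depth $k$, whose $i$th row consists of sets $\sigma(\{a\in P:a_i=b\})$. So the maximum exists. By Fact \ref{broad} we may take $P$ standard.

Call a definable $W\subseteq G$ \emph{heavy} if $\{a\in P:t+\sigma(a)\in W\}$ is broad for some $t$, and \emph{light} otherwise. Heaviness is definable in families, and the light sets form a translation-invariant proper ideal. Since broadness is witnessed by finite products, we also have:
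\begin{equation}\label{trace}
\text{if $W$ is standard and heavy, then every definable set containing $W(\Z)$ is heavy.}
\end{equation}

\begin{lem}\label{shift}
If $W_1,\dots,W_N$ are heavy, then there is $\varepsilon\ne0$ such that every $W_i\cap(W_i-\varepsilon)$ is heavy.
\end{lem}

\begin{proof}
Choose $t_i$ such that $P_i=\{a\in P:t_i+\sigma(a)\in W_i\}$ is broad. Let $M$ be a small model containing all parameters and, for each $i$, the factors of an infinite product inside $P_i$. Nonprincipal ultrafilters on these factors give a global type $p_i$ containing $P_i$, which is a tensor product of non-algebraic $M$-invariant $1$-types.

Choose $b\in X\setminus M$. For $l\le m=N(d+1)$, let $a^l$ realize $p_{i(l)}$ over $Mba^{<l}$, where each $i$ occurs $d+1$ times as $i(l)$. Put $s_l=\sigma(a^l)+b$.

We claim that $b\notin\acl(Ms_1\dots s_m)$. Otherwise let $l$ be least with $b\in\acl(Ms_1\dots s_l)$. Choose a formula $\chi(y,s)$ over $A=Ms_{<l}$, true of $(b,s_l)$, with finitely many solutions for every $s$. Then $\sigma$ is finite-to-one on
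\[
Q=\{(a,y)\in P\times X:\chi(y,\sigma(a)+y)\}.
\]
For each of the infinitely many conjugates $b'$ of $b$ over $A$, the type $p_{i(l)}$ contains $Q(x,b')$. Morley sequences of the factors of $p_{i(l)}$ therefore show that $Q$ is broad. This contradicts the maximality of $k$.

Let $b'\ne b$ be conjugate to $b$ over $Ms_1\dots s_m$, and put $\varepsilon=b-b'$. Then $t_{i(l)}+s_l-b'\in W_{i(l)}$. So $a^l\in P'_{i(l)}$, where
\[
P_i'=\{a\in P_i:t_i+\sigma(a)+\varepsilon\in W_i\}.
\]
The coordinates of $a^1,\dots,a^m$ begin nonconstant sequences that are mutually indiscernible over $M$. All but at most $d$ of these sequences are mutually indiscernible over $M\varepsilon$. For each $i$, some $a^l$ with $i(l)=i$ keeps all its sequences. Hence $P_i'$ is broad.
\end{proof}

\begin{prop}\label{heavy}
A standard subset of $G$ is heavy if and only if it is generic. In particular, $\sigma(P)$ is generic. Moreover, the hypothesis of Fact \ref{fsg} holds.
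\end{prop}

\begin{proof}
Generic sets are heavy, since the light sets form an invariant proper ideal. Let $I$ be the set of $\varepsilon$ such that $W\cap(W-\varepsilon)$ is heavy for every standard heavy $W$. It is type-definable over $\Z$, and it has a nonzero element by Lemma \ref{shift}.

Let $\varepsilon\in I$, let $W$ be standard, and let $W_0$ be the standard set with $W_0(\Z)=\{x\in W(\Z):x+\varepsilon\notin W\}$. Then $W_0$ is light. Otherwise, for every standard heavy $B'\subseteq W_0$, the set $B'\cap(W-\varepsilon)$ is heavy because $\varepsilon\in I$, and $B'\setminus(W-\varepsilon)$ is heavy by \eqref{trace}. This contradicts Lemma \ref{split}.

It follows from \eqref{trace} that $(W-\varepsilon)\cap(W-\varepsilon')$ is heavy for standard heavy $W$ and $\varepsilon,\varepsilon'\in I$. So $I$ is a subgroup. Being infinite, it contains all realizations of a non-algebraic type over $\Z$. Hence $G^{00}\subseteq I$ by Corollary \ref{generate}.

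Suppose that $W$ is standard and not generic. Then $W(\Z)$ misses arbitrarily long intervals, and these can be centered in any given neighborhood. By compactness some $\varepsilon\in G^{00}$ has $(\varepsilon+\Z)\cap W=\emptyset$. For this $\varepsilon$ we have $W_0=W$, so $W$ is light.

Take an ultrafilter on $\Z$ containing no $W(\Z)$ with $W$ standard and light, and let $q$ be its global average type. Let $Y\in q$. By \eqref{trace} and Lemma \ref{split}, there is a standard generic $B$ with $B\setminus Y$ light. Choose a finite $F$ with $B+F=G$. If $Y$ is not generic, then the complement of $Y+F$ contains a translate of every finite set, and so a translate of $\Z$. This complement is then heavy by \eqref{trace}, although it lies in $(B\setminus Y)+F$. Thus $q$ is generic.

The types $q+m$, for $m\in\Z$, lie above a dense subset of $K$. Every generic set fills a nonempty open set, so it belongs to one of these types and has an integer point.
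\end{proof}

In particular, heaviness does not depend on $X$. We now use Facts \ref{generic} and \ref{fsg} freely. Note that a definable set without integer points is non-generic. By compactness, finitely many \emph{integer} translates of any generic set cover $G^n$.

\begin{lem}\label{common}
For every standard family $(X_b)$ of subsets of $G^n$ there is a standard family $(H_s)$ with the following property. Given finitely many standard generic sets $X_{b_i}$, some standard generic $H_s$ is contained, up to a non-generic set, in an integer translate of each $X_{b_i}$.
\end{lem}

\begin{proof}
For each $i$ choose finitely many integer translates of $X_{b_i}$ covering $G^n$, and let $\mathcal S$ be the collection of all of them. View the generic atoms of $\mathcal S$ as subsets of $\mathcal S$. Their VC-dimension is bounded in terms of the family alone. By Fact \ref{teach}, some generic atom agrees, up to a non-generic set, with an intersection of boundedly many members of $\mathcal S$ or their complements. Let $(H_s)$ be the family of such intersections.
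\end{proof}

Recursively, call $X\subseteq G^n\times G$ \emph{heavy} if $\{b:X_b\text{ is heavy}\}$ is heavy. This too is definable in families.

\begin{lem}\label{fubini}
A standard subset of $G^n$ is heavy if and only if it is generic. Hence a standard $X\subseteq G^n\times G^m$ is generic if and only if $\{b:X_b\text{ is heavy}\}$ is generic.
\end{lem}

\begin{proof}
Let $X\subseteq G^n\times G$ be standard, and put $Y=\{b:X_b\text{ is heavy}\}$. By induction it suffices to show that $X$ is generic exactly when $Y$ is. If $\mu(Y)=0$ then $\mu(X)=0$.

Suppose that $\mu(Y)>0$. Let $S_s$ be the set of $b\in Y$ such that $H_s$ lies in a translate of $X_b$ up to a light set. By Lemma \ref{common} and compactness, there is $s$ with $H_s$ heavy and $S_s\supseteq Y(\Z)$. Then $\mu(S_s)=\mu(Y)$. By continuity, some standard $s$ has $H_s$ heavy and $\mu(S_s)>0$. So $\mu(X)\ge\mu(S_s)\mu(H_s)>0$.
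\end{proof}

By elementarity, all generic definable sets are heavy. Lemma \ref{split} therefore gives:

\begin{cor}\label{avoid}
If $Y\subseteq G^n$ is definable and non-generic, then every standard generic set has a standard generic subset $B'$ with $B'\cap Y$ light.
\end{cor}

\begin{lem}\label{index}
If $S\subseteq G$ is definable and $N\ge1$, then $S$ meets only finitely many cosets of $N\langle S\rangle$.
\end{lem}

\begin{proof}
We may assume that $S$ is infinite. Put $V=d\cdot S-d\cdot S$, and let $\kappa$ translates of $V$ cover $V+V$. At most $N\kappa^N$ of the sets $v+NV$, with $v\in V$, can be pairwise disjoint. By elementarity it is enough to check this when $S$ is standard. Then each of these sets has measure $\mu(V)/N>0$, and they lie in $(N+1)\cdot V$, which has measure at most $\kappa^N\mu(V)$. Thus finitely many translates of $N(V-V)$ cover $V$, which contains a translate of $S$.
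\end{proof}

\section{Local linearity}

The goal of this section is the following.

\begin{prop}\label{local}
Let $R\subseteq G^n\times G$ be standard, with finite fibers over $G^n$ and generic projection to $G^n$. Then there are a standard generic $B\subseteq G^n$, a standard function $f:B\to G$ whose graph lies in $R$, and $\alpha\in\R^n$, such that $f(x)-\alpha\cdot x$ is bounded on $B(\Z)$.
\end{prop}

Call $\cZ$ \emph{topological} if $G^{00}$ has an infinite definable subset. We treat the two cases separately.

\subsection{The non-topological case}

The next argument is modeled on the proof of \cite[Theorem 4.7]{Joh15}.

\begin{lem}\label{isolate}
There is a standard family $(D_s)$ of infinite subsets of $G$ such that every definable $Y\subseteq G$ without integer points has finite intersection with some standard $D_s$.
\end{lem}

\begin{proof}
Take an inp-pattern of maximal depth $k\ge0$ among those whose paths are all infinite. Let the $D_s$ be the infinite intersections of one instance of each of its $k$ formulas. Suppose that $Y=Y_c$ has no integer points and meets every standard $D_s$ in an infinite set.

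Take a standard version of the pattern with $N$ columns and infinite paths. Successively choose standard $c_1,c_2,\dots$ such that $Y_{c_l}\cap D$ and $(Y_{c_j}\setminus Y_{c_l})\cap D$ are infinite for all paths $D$ and all $j<l$. This is possible because the conditions on $c_l$ are first-order and $c$ satisfies them. By Ramsey's theorem and NIP, we can pass to a subsequence for which the sets $Y_{c_{2j}}\setminus Y_{c_{2j+1}}$ are $\ell$-inconsistent, with $\ell$ independent of $N$. This adds a row, contradicting maximality.
\end{proof}

\begin{lem}\label{nontop}
Suppose that $\cZ$ is not topological. Let $\Phi$ be a definable map from $G^n$ to finite subsets of $G$, with $\Phi(x)\subseteq G^{00}$ whenever $x$ is generic over the parameters of $\Phi$. Then for every $\varepsilon\in(G^{00})^n$, the set $S=\{x:\Phi(x+\varepsilon)\ne\Phi(x)\}$ is non-generic.
\end{lem}

\begin{proof}
It suffices to treat $\varepsilon$ on a coordinate axis, which we identify with $G$. Suppose that $S$ is generic, and take a finite $F\subseteq\Z^n$ with $S-F=G^n$. Let $M$ be a small, sufficiently saturated model containing $\varepsilon$ and the parameters. Let $z$ be generic over $M$, and put
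\[
W_s=\bigcup\{\Phi(z+m+a):m\in F,\ a\in D_s\}.
\]

We claim that $W_s$ is infinite for each standard $s$. Suppose not. Choose a non-algebraic type $r$ over $\Z$ containing $D_s$, a realization $a_0\in r(M)$, and $m\in F$ with $x=z+m+a_0\in S$. For $\delta\in G^{00}(M)$ we have $x+\delta\equiv_Mx$. Hence the fibers of the map $\delta\mapsto\Phi(x+\delta)$ on $G^{00}(M)$ are the cosets of a subgroup $H$. The set $r(M)-a_0$ meets only finitely many of them. By Corollary \ref{generate}, $H$ has finite index in the divisible group $G^{00}(M)$. So $\varepsilon\in H$, contradicting $x\in S$.

Let $Y$ be a neighborhood. The set of $a$ such that $\Phi(z+m+a)\not\subseteq Y$ for some $m\in F$ has no integer points. By Lemma \ref{isolate}, $W_s\setminus Y$ is finite for some standard $s$. By compactness and elimination of $\exists^\infty$, there is an infinite definable $W$ with $W\setminus Y$ finite for every neighborhood $Y$.

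The compact set $\pi(W)$ has no accumulation point other than $0$. Hence $C=d\cdot\pi(W)-d\cdot\pi(W)$ is compact and scattered, as a continuous image of a compact scattered space. By Lemma \ref{approx}, finitely many translates of $C$ cover $C+C$. Let $\eta\in C$ have maximal Cantor--Bendixson rank. If $\xi$ were an accumulation point of $C$, then $\eta+\xi$ would have larger rank in $C+C$, which is impossible. So $\pi(W)$ is finite. For small $Y$, the infinite set $W\cap Y$ then lies in $G^{00}$, a contradiction.
\end{proof}

\subsection{The topological case}

In this subsection $\cZ$ is topological. Place an infinite definable subset of $G^{00}$ in a standard family $(A_t)_{t\in T}$ of infinite sets, and put $U_t=2d\cdot A_t-2d\cdot A_t$. Some $U_t$ lies in $G^{00}$, so every neighborhood contains a standard $U_t$. By Corollary \ref{generate}, every standard $U_t$ is a neighborhood. We write $\hZ$ for the profinite completion of $\Z$.

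\begin{lem}\label{continuous}
Let $f:G^n\to G$ be standard, and let $B_0$ be standard and generic. There are a nonempty open $\Omega\subseteq K^n$, a standard $B\subseteq B_0$ filling $\Omega$, and a continuous $\bar f:\Omega\to\hZ$, such that $f(x)=\bar f(\pi(x))$ for all $x\in B(\Z)\cap\pi^{-1}(\Omega)$.
\end{lem}

\begin{proof}
Let $E_m$ be the set of $\xi\in K^n$ such that $f\bmod m$ is not constant on the generic types above $\xi$. It is closed and nowhere dense by Fact \ref{generic}. We first find an open set missing every $E_m$.

Put $J_{t,h}=\{x:f(x+h)-f(x)\notin U_t\}$. For standard $t$, this set is non-generic whenever $h\in(G^{00})^n$. So $\mu(J_{t,h})\to0$ as $\pi(h)\to0$. Let $\mathcal U$ be an ultrafilter on $T(\Z)$ containing $\{t:U_t\subseteq Y\}$ for every neighborhood $Y$. Let $\mathcal V$ be an ultrafilter on $\Z^n$ containing the preimages of all open sets around $0$ and of all dense open sets in $K^n$.

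Let $(t^*,h^*)$ realize the type $\lim_{t\to\mathcal U}\lim_{h\to\mathcal V}\operatorname{tp}(t,h/\Z)$. Then $\mu(J_{t^*,h^*})=0$. By Corollary \ref{avoid}, some standard generic $B'\subseteq B_0$ has light intersection with $J_{t^*,h^*}$. Let $B'$ fill a nonempty open $\Omega$.

Given $\xi\in\Omega$ and $m$, there are standard $t,h$ such that $B'\cap J_{t,h}$ is light, $U_t\subseteq mG$, and $\xi+\pi(h)\notin E_m$. For generic $x$ above $\xi$ we then have $f(x)\equiv f(x+h)\pmod m$, so $\xi\notin E_m$. Thus the generic residues of $f$ define a function $\bar f:\Omega\to\hZ$. It is continuous, because the generic types with a given residue have closed image in $K^n$.

It remains to discard the integer points where $f$ and $\bar f$ disagree. Let $N_t$ be the set of $x$ for which
\[
\{x'\in x+U_t^n:f(x')-f(x)\in U_t\}
\]
is light. For standard $t$, the set $N_t$ is non-generic. Otherwise, applying compactness to a generic type in it, we would find a standard generic subset on which all differences of points lie in $U_t^n$ and all differences of values lie in $U_t$. This contradicts the definition of $N_t$. By elementarity every $N_t$ is light.

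The standard $N_t$ form a directed family. So by compactness the integer points of the standard set $N=\bigcup_{t\in T}N_t$ lie in a single $N_t$. Hence $N$ is non-generic. Put $B=B'\setminus N$.

Let $x\in B(\Z)\cap\pi^{-1}(\Omega)$ and $m\ge1$. Choose a standard $U_t\subseteq mG$ such that $\bar f\bmod m$ is defined and constant on $\pi(x+U_t^n)$. The set displayed above contains a generic point, so $f(x)\equiv\bar f(\pi(x))\pmod m$.
\end{proof}

\begin{lem}\label{top}
In the situation of Lemma \ref{continuous}, let $h\in(G^{00})^n$, and let $x$ be generic over $h$ with $\pi(x)\in\Omega$. Then $\Delta_h^2f(x)=0$.
\end{lem}

\begin{proof}
Suppose not, and put $C=\Delta_h^2f$. Then $C$ is nonzero on a generic definable subset of $B\cap\pi^{-1}(\Omega)$ which lies in a standard subset of $B\cap\pi^{-1}(\Omega)$. Let $B_1$ be the standard set with the same integer points as this generic set. The two differ by a non-generic set. So $B_1$ is generic, and $C\ne0$ on $B_1$ outside a non-generic set.

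Fix distinct primes $q_0,\dots,q_d$ and $e\ge1$, and put $N=(q_0\cdots q_d)^e$. We construct $d+1$ rows of length $2^e$, with formulas independent of $e$.

\emph{Step 1. Third differences are more divisible than second differences.}
By compactness choose $t\in T$ such that $U=U_t^n$ satisfies $\Q h\subseteq U\subseteq(G^{00})^n$. Let $M$ be a small model containing $h$ and $t$, and let $x\in B_1$ be generic over $M$. Put $B_h=B\cap(B-h)\cap(B-2h)$ and
\[
\Gamma=\big\langle C(x'):x'\in B_h\cap(x+\langle U\rangle)\big\rangle .
\]
For $y\in\Q h$, some automorphism over $M$ sends $x$ to $x+y$, and it preserves $\Gamma$. Hence the fibers of the map $y\mapsto C(x+y)+N\Gamma$ on $\Q h$ are the cosets of a subgroup. There are finitely many fibers, by Lemma \ref{index} applied to $C(B_h\cap(x+U))$. As $\Q h$ is divisible, there is only one. So $\Delta_h^3f(x)\in N\Gamma$.

By compactness there is $k$ such that all $x\in B_1$ outside a non-generic set satisfy:
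\begin{itemize}
\item[$(*)$] The points $x,x+h,x+2h,x+3h$ lie in $B$, we have $\Delta_h^2f(x)\ne0$, and $\Delta_h^3f(x)$ is $N$ times a sum of at most $k$ terms $\pm\Delta_h^2f(x')$ with $x'\in B_h\cap(x+k\cdot U_t^n)$.
\end{itemize}
By Corollary \ref{avoid}, there is a standard generic $B_2\subseteq B_1$ in which $(*)$ fails only on a light set. This is a first-order condition on $(h,t)$. Let $B_2$ fill a nonempty open $\Omega'\subseteq\Omega$.

\emph{Step 2. Passing to a compact subgroup.}
Fix $\zeta\in\Omega'$. A compact abelian group has arbitrarily small closed subgroups with Lie quotient, and one-parameter subgroups lift from the quotient. So there are a closed subgroup $L\le K^n$ and a continuous homomorphism $\rho:\R^a\to K^n$ such that the sets
\[
O_\delta=L+\rho\big((-\delta,\delta)^a\big)
\]
are open and $\zeta+O_1\subseteq\Omega'$. Since $\hZ$ is totally disconnected,
\[
\bar f(\zeta+l+\rho(\tau))=\bar f(\zeta+l)=:\varphi(l)\qquad(l\in L,\ \|\tau\|_\infty<1).
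\]
Choose a standard $t'$ with $\pi(U_{t'}^n)\subseteq O_{1/8}$, and a symmetric open $O\ni0$ with $\pi^{-1}(O+O)\subseteq U_{t'}^n$.

By elementarity we may now replace $h$ and $t$ by \emph{standard} tuples such that $(*)$ still holds on $B_2$ outside a light set, and
\[
\pi(k\cdot U_t^n)\subseteq O_{1/8},\qquad \pi(h)\in O_{1/(8N)},\qquad j\pi(h)\in O\quad(0\le j\le N).
\]
Write $\pi(h)=l_*+\rho(\tau_*)$ with $l_*\in L$ and $\|\tau_*\|_\infty<1/(8N)$, and put $\Delta=\Delta_{l_*}$.

The images of the integer points satisfying $(*)$ are dense in $\zeta+O_{1/8}$. At these points, all values of $f$ occurring in $(*)$ are computed by $\varphi$. So the closed ideal of $\hZ$ generated by $\Delta^2\varphi(L)$ contains a nonzero integer, and hence equals $g\hZ$ for a positive integer $g$. By $(*)$ and continuity, $\Delta^3\varphi(L)\subseteq Ng\hZ$. For $l\in L$ and $m\in\N$ it follows that
\begin{align}
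\varphi(l+ml_*)-\varphi(l)&\equiv m\Delta\varphi(l)+\tbinom m2\Delta^2\varphi(l)\pmod{Ng},\label{newton}\\
\Delta\varphi(l+ml_*)&\equiv\Delta\varphi(l)+m\Delta^2\varphi(l)\pmod{Ng}.\label{newton2}
\end{align}

\emph{Step 3. One row for each prime.}
Let $Q_i$ be the largest power of $q_i$ dividing $Ng$. Choose $m_i\in\N$ with $m_i\equiv1\pmod{q_iQ_i}$ and $m_i\equiv0\pmod{q_jQ_j}$ for $j\ne i$. Choose $y_i\in\Z^n$ with $\pi(y_i)$ very close to $m_il_*$. By \eqref{newton} and uniform continuity, for $\xi=\zeta+l+\rho(\tau)$ with $\|\tau\|_\infty\le1/4$,
\[
\bar f(\xi+\pi(y_i))-\bar f(\xi)\equiv
\begin{cases}\Delta\varphi(l)&\pmod{Q_i},\\ 0&\pmod{Q_j}\quad\text{for }j\ne i.\end{cases}
\]
By the definition of $g$ there is $l_i\in L$ with $\Delta^2\varphi(l_i)\notin q_ig\hZ$. Choose $x_i\in\Z^n$ with $\pi(x_i)\in\zeta+l_i+O$, and put
\[
W_i=\{f(x+y_i)-f(x):x\in(x_i+U_{t'}^n)\cap B\cap(B-y_i)\}.
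\]
This is a standard set, and $W_i\subseteq Q_jG$ for $j\ne i$.

For $0\le m<q_i^e$, the point $\zeta+l_i+m\pi(h)$ lies in the open set $\pi(x_i)+O+O$. Since $B\cap(B-y_i)$ fills this open set, the point is a limit of images of integer points $x$ allowed in the definition of $W_i$. By \eqref{newton2}, $W_i$ therefore contains $q_i^e$ integers $w$ that are distinct modulo $Q_i$.

For these $w$, the sets $w+\sum_{j\ne i}W_j$ are pairwise disjoint. Take them as row $i$. Each path contains the sum of the chosen elements $w$. The formula defining $W_i$ does not depend on $e$, so we obtain an inp-pattern of depth $d+1$, a contradiction.
\end{proof}

\subsection{From second differences to linear forms}

The following is a version of the linearity test of \cite{BLR}.

\begin{lem}\label{test}
Let $f:G^n\to G$ be standard, and let $B$ be standard and generic. Suppose that $\Delta_h^2f(x)=0$ whenever $h\in(G^{00})^n$ and $x\in B$ is generic over $h$. Then for some $\alpha\in\R^n$, the function $f(x)-\alpha\cdot x$ is bounded on the integer points of a standard generic subset of $B$.
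\end{lem}

\begin{proof}
Call $(x,y,z)$ \emph{good} if $x+y\in B$ and $\Delta_yf(x+z)=\Delta_yf(x)$. If $y,z\in(G^{00})^n$ and $x\in B$ is generic over them, the triple is good, since
\[
f(x)+f(x+y+z)=2f\big(x+\tfrac{y+z}2\big)=f(x+y)+f(x+z).
\]
By continuity of $\mu$, there is a neighborhood $Y$ such that for all $y,z\in Y$, the triple is good for a proportion at least $0.99$ of $x\in B$. There is also a neighborhood $Y'\subseteq Y$ with $\mu(Y\setminus(Y-u))\le0.01\mu(Y)$ for all $u\in Y'+Y'$.

By Fubini's theorem, Markov's inequality and continuity, there is a standard generic set of pairs $(x,y)\in B\times Y'$ for which at least $0.9$ of $z\in Y$ are good. By Lemma \ref{fubini}, it has a generic fiber $P$ over some $x_0\in\Z^n$. Then $x_0+P\subseteq B$. Put $\lambda(y)=\Delta_yf(x_0)$ for $y\in P$.

Suppose that $y_1+y_2+y_3=y_1'+y_2'+y_3'$, with all terms in $P$. As $6\times0.11<1$, some $z\in Y$ satisfies the three equations
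\[
\Delta_{y_i}f(x_0+z+y_1+\dots+y_{i-1})=\lambda(y_i)
\]
and the three corresponding equations for the $y_i'$. Telescoping gives $\sum\lambda(y_i)=\sum\lambda(y_i')$.

Choose $p:\Z^n\to P(\Z)$ which fixes $P(\Z)$ pointwise and has $p(x)-x$ bounded. Put $g=\lambda\circ p$. By the previous paragraph, $g(x)+g(x')-g(x+x')$ depends only on $p(x)+p(x')-p(x+x')$, so it is bounded. Hence $\lim_j2^{-j}g(2^jx)$ exists, is additive, and is within a bounded distance of $g$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{local}]
Shrink $R$ so that it has generic projection $B$ and all fibers $R_x$, for $x\in B$, have the same size $r$. Do this with $r$ minimal. If $x\in B$ is generic over $\Z$, then all elements of $R_x$ have the same type over $\Z$, since a standard set separating two of them would let us decrease $r$. So $\Phi(x)=R_x-R_x$ lies in $G^{00}$ for all generic $x$. We show that $r=1$ by finding $x_0\in B(\Z)$ with $\Phi(x_0)\subseteq G^{00}$.

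If $\cZ$ is topological, then $\{x\in B:\Phi(x)\not\subseteq U_t\}$ is light for standard $t$, hence for all $t$. Take $U_t\subseteq G^{00}$. The rest of $B$ is generic, so it has an integer point $x_0$.

If $\cZ$ is not topological, then by Lemma \ref{nontop} and compactness, $\{x\in B:\Phi(x+h)=\Phi(x)\}$ is heavy for all $h$ in some neighborhood. By Lemma \ref{fubini}, some $x_0\in B(\Z)$ satisfies $\Phi(x_0+h)=\Phi(x_0)$ for a generic set of $h$. So $\Phi(x_0)\subseteq G^{00}$.

Thus $R$ is the graph of a function $f$, which we extend by zero. In the non-topological case, Lemma \ref{nontop} applied to $x\mapsto\{\Delta_hf(x)\}$ gives the hypothesis of Lemma \ref{test}. In the topological case, Lemmas \ref{continuous} and \ref{top} give it after we shrink $B$ to lie in $\pi^{-1}(\Omega)$.
\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{The field of slopes}

Let $\kk$ be the set of $\alpha\in\R$ for which some definable $g_\alpha:\Z\to\Z$ has $g_\alpha(x)-\alpha x$ bounded. It is a subring of $\R$ containing $\Q$. Fix such functions, with $g_0=0$, and put $g_\lambda(x)=\sum_ig_{\lambda_i}(x_i)$ for $\lambda\in\kk^n$.

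The vector $\alpha$ in Proposition \ref{local} lies in $\kk^n$. Indeed, finitely many translates of $f$ can be patched into a definable function on $\Z^n$ within bounded distance of $\alpha\cdot x$, and we can restrict it to the axes.

\begin{prop}\label{degree}
$\kk$ is a field, and $[\kk:\Q]\le d+1$.
\end{prop}

\begin{proof}
It suffices to show that $m\le d$ whenever $1,\alpha_1,\dots,\alpha_m\in\kk$ are linearly independent over $\Q$. The bounded function $e_i(x)=\alpha_ix-g_{\alpha_i}(x)$ is the uniform limit of the functions $2^{-j}g_{\alpha_i}(2^jx)-g_{\alpha_i}(x)$. Each of these has finite range and definable fibers. So there is a finite standard partition of $G$ such that every $e_i$ varies by less than $1/2$ on the integer points of each part. For the same reason, the homomorphism $x\mapsto(\alpha_ix)_i\in(\R/\Z)^m$ extends continuously to $K$. The extension is onto by Kronecker's theorem, and hence open.

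For $v_1,\dots,v_m\in G$, let $S$ be the set of $x$ such that $x$ and $x+\sum\nu_jv_j$ lie in different parts for some $\nu\in\{-1,0,1\}^m$.

In any neighborhood we can find integers $v_j$ with $\alpha_iv_j\equiv\theta_{ij}\pmod 1$, where $|\theta_{ii}-\delta|$ and $|\theta_{ij}|$ (for $i\ne j$) are less than $\delta/(2m)$, for some $0<\delta<1/4$. For an integer $x\notin S$ we then have
\[
e_i\Big(x+\sum_j\nu_jv_j\Big)-e_i(x)=\sum_j\nu_j\theta_{ij},
\]
since the two sides are congruent modulo $1$ and less than $1/2$ in absolute value.

We claim that $\bigcap_{i\le m}(S+b_i)\ne\emptyset$ for all integers $b_1,\dots,b_m$. Otherwise, color each $u\in\{0,\dots,L\}^m$ by some $i$ with $\sum u_jv_j-b_i\notin S$. By the Hex theorem \cite{Gal}, for some $i$ there is a path of color $i$, with steps in $\{-1,0,1\}^m$, from the face $u_i=0$ to the face $u_i=L$. Along it, $e_i(\sum u_jv_j-b_i)$ increases by at least $L\delta/2$. This is impossible for large $L$.

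By compactness there are $v_1,\dots,v_m\in G^{00}$ for which any $m$ translates of $S$ intersect. For these $v_j$, the set $S$ is non-generic. By Fact \ref{generic} it has an $\ell$-inconsistent sequence of translates, and $m$ copies of this sequence form an inp-pattern. So $m\le d$.
\end{proof}

\subsection{The unary case}

\begin{prop}\label{unary}
Every infinite standard $X\subseteq G$ is generic.
\end{prop}

\begin{proof}
By Proposition \ref{heavy}, there is a standard $P\subseteq X^k$ on which $\sigma$ is finite-to-one and has generic image. Apply Proposition \ref{local} to $\{(\sigma(a),a_1):a\in P\}$, obtaining a function $f_1$. Restrict $P$ to the tuples with $a_1=f_1(\sigma(a))$, and repeat with the other coordinates. We get a standard generic $B$ and functions $f_i:B\to X$ with $\sum_if_i(x)=x$ and $f_i(x)=\alpha_ix+O(1)$ on $B(\Z)$. Some $\alpha_i$ is nonzero, and then $f_i(B(\Z))$ is syndetic.
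\end{proof}

So a subset of $G$ is heavy exactly when it is infinite. Applying Lemma \ref{fubini} in both orders gives:

\begin{cor}\label{exchange}
Let $(X_c)_{c\in G}$ be a standard family of subsets of $G^n$ such that each point lies in $X_c$ for only finitely many $c$. Then $X_c$ is heavy for only finitely many $c$.
\end{cor}

\subsection{Putting it all together}

A \emph{sheet} in $G^{n+1}$ is a set defined by an equation $x_i=g_\lambda(x')+c$, where $x'$ is $x$ without its $i$th coordinate, $\lambda\in\kk^n$ and $c\in\Z$.

\begin{prop}\label{sheets}
Every non-generic standard $X\subseteq G^{n+1}$ is covered by finitely many sheets.
\end{prop}

\begin{proof}
We use induction on $n$. The case $n=0$ is Proposition \ref{unary}. For $n\ge1$, the set of $x\in G^n$ with infinite fiber is non-generic by Lemma \ref{fubini}. The part of $X$ above it is covered by induction, so we may assume that all fibers are finite.

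Put $B_{\lambda,c}=\{x:(x,g_\lambda(x)+c)\in X\}$. We claim that $B_{\lambda,c}$ is generic for only finitely many pairs $(\lambda,c)\in\kk^n\times\Z$. For fixed $\lambda$, Corollary \ref{exchange} allows only finitely many $c$. To bound the number of $\lambda$, let $S_y$ be the set of $w$ such that
\[
\{x:\exists a\ \ (x,a)\in X\text{ and }(x+y,a+w)\in X\}
\]
is heavy. By Corollary \ref{exchange} and elimination of $\exists^\infty$, there is $r$ with $|S_y|\le r$ for all $y$.

Suppose that $B=B_{\lambda,c}$ is generic. Then $B\cap(B-y)$ is heavy for $y\in(G^{00})^n$, and hence for $y$ in some neighborhood. For an integer point $y$ of this neighborhood, $g_\lambda(x+y)-g_\lambda(x)$ takes finitely many values, and one of them lies in $S_y$. Thus $S_y$ contains an integer $\lambda\cdot y+O(1)$, with the bound independent of $y$.

Given $r+1$ distinct such $\lambda$, the intersection of their neighborhoods is syndetic. It contains integer points $y$ at which the numbers $\lambda\cdot y$ are arbitrarily far apart. Then $|S_y|>r$, a contradiction. This proves the claim.

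Remove the corresponding finitely many sheets from $X$. By Proposition \ref{local}, what remains has non-generic projection to $G^n$, so it is covered by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The degree bound is Proposition \ref{degree}. A syndetic subset of $\Z^n$ is at finite Hausdorff distance from $\R^n$. By Proposition \ref{sheets}, any other definable set is a finite union of graphs of functions $g_\lambda+c$ over definable subsets of $\Z^{n-1}$, each up to a permutation of the coordinates. By induction, each nonempty domain is at finite distance from a finite union of subspaces defined over $\kk$. The graph is then at finite distance from the union of the graphs of $\lambda$ over these subspaces.
\end{proof}

\section{Proofs of Theorems \ref{examples} and \ref{fields}}

\subsection{The examples}

\begin{proof}[Proof of Theorem \ref{examples}]
Let $1,\alpha_1,\dots,\alpha_d$ be a basis of the given field $\kk$, and write $\{u\}=u-\lfloor u\rfloor$. Let $\mathcal V_n$ be the $\kk$-span of the constant $1$ and the functions $x\mapsto\{u(x)\}$ on $\Z^n$, where $u$ is affine over $\kk$. A \emph{basic} set is a Boolean combination of sets $\{x:F(x)>0\}$ with $F\in\mathcal V_n$. We show that all definable sets are basic.

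Every $F\in\mathcal V_n$ is bounded. So $\{F\}$ agrees with members of $\mathcal V_n$ on the pieces of a finite basic partition. For $\beta\in\kk$, the identity
\[
\{\beta\lfloor u\rfloor+u'\}=\big\{\{\beta u+u'\}-\beta\{u\}\big\}
\]
now shows that basic sets are closed under substituting $\lfloor u(x)\rfloor$ for a variable. The equation $y=\lfloor u(x)\rfloor$ is equivalent to $\{\alpha_1(y-\lfloor u(x)\rfloor)\}=0$. Hence the graphs of all primitives of $\cZ_\kk$ are basic.

It remains to eliminate $\exists y$ from a basic condition on $(x,y)$. After splitting $y$ into residue classes and writing $y=Ny'+r$, we may assume that its coefficients lie in $\Z+\sum\Z\alpha_i$. The condition is then a finite disjunction of systems of equations and strict inequalities between expressions $\sum_ic_i\{\alpha_iy\}$ and $F(x)$, where $c\in\kk^d$ and $F\in\mathcal V_n$. Consider one system.

Suppose that $c=0$ in every equation. By Kronecker's theorem we may replace $(\{\alpha_iy\})_i$ by a real variable in $(0,1)^d$. Fourier--Motzkin elimination then gives a basic condition on $x$.

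Otherwise, take an equation with $c\ne0$, and a $\Q$-linear map $\chi:\kk\to\Q$ with some $\chi(c_i)\ne0$. Then
\[
\chi\Big(\sum_ic_i\{\alpha_iy\}\Big)=\chi\Big(\sum_ic_i\alpha_i\Big)y-\sum_i\chi(c_i)\lfloor\alpha_iy\rfloor=\gamma y+O(1).
\]
Here $\gamma\in\kk$ is a nontrivial rational combination of the basis, so $\gamma\ne0$. In the same way $\chi(F(x))=\lambda\cdot x+O(1)$ with $\lambda\in\kk^n$. So $y-\lfloor\gamma^{-1}\lambda\cdot x\rfloor$ has finitely many possible values, and we eliminate $y$ by substitution.

Now take $d+1$ formulas $\phi(y;b)$ with $y$ a single variable, and write $y=Ny'+r$ for a common $N$. Each formula is a semialgebraic condition on the point
\[
(\{\alpha_1y'\},\dots,\{\alpha_dy'\},r)\in\R^d\times\{0,\dots,N-1\}
\]
and on finitely many real numbers depending on $b$. This set has dp-rank $d$ in the real field, so the formulas do not form an ict-pattern. Thus $\cZ_\kk$ has dp-rank at most $d$.

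Finally, $\cZ_\kk$ is not Presburger arithmetic, since it defines a function of irrational slope. The field given by Theorem \ref{main} must contain every $\alpha\in\kk$. So the dp-rank is at least $d$.
\end{proof}

\subsection{Interpretable fields}

\begin{proof}[Proof of Theorem \ref{fields}]
Let $\F$ be an infinite interpretable field. Every definable family of finite subsets of $\F$ has bounded size, as in \cite[Corollary 2.2]{DG}. Indeed, finitely many large finite sets can be rescaled so that their sum is direct, and this would give inp-patterns of every finite depth in $\F$.

In Presburger arithmetic, least representatives give $\F$ a definable order of type $\omega$, which is a contradiction. This case is known; see \cite{Wal19}. So we may return to the setting of Section \ref{s:prelim}.

The maps $g_\alpha$ make $G/\Z$ a vector space over $\kk$. By Proposition \ref{sheets}, algebraic and definable closure on $G$ both coincide with linear span in this space. A tuple that is linearly independent over $A\subseteq G$ lies in no light $A$-definable set, since heavy means infinite in one variable.

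We claim that each $e\in\F$ is interalgebraic with a tuple from $G$. Let $x\in G^n$ represent $e$. Let $y$ be a basis of $\acl^{eq}(e)\cap G$ modulo $\Z$, and extend it to a basis $(y,u)$ of the span of $x$. Then $e=\chi(y,u)$ for a standard partial function $\chi$ into $\F$. By Neumann's separation lemma, there is $u'\equiv_{ey}u$ such that the spans of $(y,u)$ and $(y,u')$ meet in the span of $y$. Then $u'$ is independent over $(y,u)$, so the fiber $\{v:\chi(y,v)=e\}$ is heavy.

To get $e\in\acl^{eq}(y)$, it is enough to show that every map $\chi(y,\cdot)$ has only finitely many heavy fibers. By the first paragraph, we may assume that $y$ is standard. Suppose that there are infinitely many. By Lemma \ref{common}, for each $N$ there is a standard generic $H_s$ such that at least $N$ fibers contain a translate of $H_s$ up to a light set. At most $1/\mu(H_s)$ fibers can do so. This gives a definable family of finite subsets of $\F$ of unbounded size, a contradiction. The claim follows.

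So every tuple $e$ from $\F$ is interalgebraic with a finite-dimensional subspace $V(e)$ of $G/\Z$. Let $m>0$ be the largest dimension for a single element. Choose $a,b,x\in\F$ with $\dim V(a,b,x)=3m$, and put $z=ax+b$. As $b\in\dcl(a,x,z)$, we have $\dim V(x,z)=2m$. Hence $W=V(a,b)\cap V(x,z)$ has dimension $m$.

Take a conjugate $(x',z')$ of $(x,z)$ over $\acl^{eq}(a,b)$ with $\dim V(a,b,x,x')=4m$. Two points determine a line, so $a,b\in\dcl(x,z,x',z')$. Thus $\dim V(x,z,x',z')\ge4m$. But $V(x,z)$ and $V(x',z')$ both contain $W$, so this dimension is at most $3m$, a contradiction.
\end{proof}

\end{document}
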